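\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\h}{\hbar}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\NM}{\mathbb{N}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\WW}{\mathsf{W}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\title{Optimal spectral accuracy of the Birkhoff-Gustavson normal form
for nearly resonant Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a semiclassical Schr\"odinger operator with an analytic well whose
frequencies are at distance $\varepsilon$ from a complete resonance. Put
$\delta=\varepsilon+\sqrt E$. We prove that a suitable truncation of the
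Birkhoff-Gustavson normal form gives all the eigenvalues below $E$, with their
multiplicities, up to an error $e^{-c/\delta}$. When $E\delta\le c\h$ the error
drops to $e^{-c/\h}$. Both rates, and the threshold between them, are optimal up
to the constants. The main lower bound is an estimate of avoided crossings for a
polynomial potential in Fermi resonance.
\end{abstract}

\section{Introduction and motivation}

This paper concerns the lower part of the spectrum of
\[
P=-\tfrac{\h^2}{2}\Delta+V(x),\qquad x\in\RM^n,
\]
where $V$ has a unique non-degenerate minimum, equal to $0$. The vector $\omega$
of harmonic frequencies is assumed to be close to a resonant vector $\omega_0$.
For an energy $E$ we set
\[
\varepsilon=|\omega-\omega_0|,\qquad \delta=\varepsilon+\sqrt E .
\]
The Birkhoff-Gustavson normal form \cite{Gus} replaces $P$ by a formal series
commuting with the harmonic oscillator of frequencies $\omega_0$. Once truncated,
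this series is a finite matrix on each eigenspace, or \emph{polyad}, of that
oscillator. We ask how well these matrices can reproduce the spectrum of $P$.

For fixed frequencies, the normal form was justified by Sj\"ostrand \cite{Sj} in
the non-resonant case, and by Charles and V\~u Ng\d{o}c \cite{CV} in general, with
an error $O(E^\infty+\h^\infty)$. The latter paper also shows that, for a complete
resonance, the polyads remain separated below $c\h^{2/3}$. Near resonances were
treated by Bourebai, Ghomari and V\~u Ng\d{o}c \cite{BGV}. Their main theorem is a
formal normal form in which the detuning has degree one. They compute its first
term for the Fermi resonance $1:2$, and give
$O(E^2+\varepsilon E^{3/2}+\varepsilon^2E)$ as the expected spectral precision,
with numerical evidence.

Exponentially small errors are known in other situations. Bambusi, Graffi and Paul
\cite{BGP} obtain them for Gevrey wells with Diophantine frequencies, and Popov
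\cite{Po} for quasimodes attached to KAM tori. Toloza \cite{To} obtains them for a
fixed low-lying eigenvalue, degenerate levels included. Exponentially accurate
averaging over a periodic flow goes back to Neishtadt \cite{Ne} in classical
mechanics, and has a counterpart for quantum spin systems \cite{ADHH}. We know of
no such estimate for the excited spectrum of a resonant or nearly resonant well,
and of no matching lower bound.

Let $\omega_0$ be completely resonant and $V$ analytic near its minimum. We prove
that the eigenvalues $\lambda_j\le E$ of $P$ and the eigenvalues $\lambda_j^{(N)}$
of the normal form of order $N$ satisfy
\begin{equation}\label{main}
|\lambda_j-\lambda_j^{(N)}|\le
\begin{cases}
e^{-c/\h} & \text{if } E\delta\le c_1\h,\quad\text{with } N\asymp 1/\h,\\
e^{-c/\delta} & \text{if } E\delta> c_1\h,\quad\text{with } N\asymp 1/\delta .
\end{cases}
\end{equation}
The condition $E\delta\le c_1\h$ says that the width of a polyad is small compared
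with the distance between polyads. At exact resonance, \eqref{main} thus jumps
from $e^{-c/\h}$ to $e^{-c\h^{-1/3}}$ at $E\asymp\h^{2/3}$. We show that this jump
really occurs. The paper is arranged as follows.

Section~\ref{s:prep} compares $P$ with a finite matrix, with constants that are
uniform in the order $N$ (Proposition~\ref{p:cut}).

Section~\ref{s:nf} gives factorial bounds for the normal form
(Theorem~\ref{t:nf}).

Section~\ref{s:spec} proves \eqref{main}. Theorem~\ref{t:A} holds at every order
and for every $\omega_0$, partial resonances included. Its case $N=1$ proves the
precision expected in \cite{BGV}. Theorem~\ref{t:B} treats separated polyads.

Section~\ref{s:fermi} constructs polynomial potentials in exact Fermi resonance
for which two polyads repel each other by at least $e^{-C/\delta}$ when they first
meet (Theorem~\ref{t:C}). No refinement of the normal form that preserves the
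polyads can do better than this. The example lies in the regime
$E\asymp\h^{2/3}$. It excludes any better bound in terms of $\delta$, but we do not
claim that \eqref{main} is attained for every $(\varepsilon,E,\h)$; see
Remark~\ref{r:other}.

\section{Preparation: reduction to a finite matrix}\label{s:prep}

After a translation, a rotation and a scaling of $x$ (see
\cite[Section 3.1]{BGV}),
\begin{equation}\label{P}
P=\sum_{j=1}^n\frac{\omega_j}{2}\bigl(-\h^2\partial_{x_j}^2+x_j^2\bigr)+R(x),
\qquad R(x)=O(|x|^3).
\end{equation}
This is done for each potential separately, so no regularity with respect to a
parameter is needed. We still call $V$ the potential of \eqref{P}. We assume that
$V$ is continuous and that, for some integer $C_0\ge1$,
\[
\omega_j,\ \omega_{0,j}\in[C_0^{-1},C_0],\qquad
C_0^{-1}\min(|x|^2,1)\le V(x)\le C_0(1+|x|)^{C_0}.
\]
Given an order $N\ge1$, we also assume, for $\nu=1$ or $\nu=2$,
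\begin{equation}\tag{R$_\nu$}
|\partial^\alpha R(x)|\le C_0^{|\alpha|+1}(|\alpha|!)^\nu
\qquad\text{for } |x|\le C_0^{-1},\ |\alpha|\le N+3 .
\end{equation}
For a suitable $C_0$, (R$_1$) holds for all $N$ if $V$ is analytic near $0$.
Likewise (R$_2$) holds for all $N$ if $V$ is Gevrey of order $2$, and for a fixed
$N$ if $V$ is $C^{N+3}$. In Sections~\ref{s:prep}--\ref{s:spec}, the positive
constants $c,C$ depend only on $n$ and $C_0$, and may change from line to line.
We write $\lambda_j(T)$ for the $j$-th eigenvalue of $T$, counted with
multiplicity, and $\lambda_j=\lambda_j(P)$.

Put $g=\sqrt\h$, $x=gy$, $a_j=(y_j+\partial_{y_j})/\sqrt2$, and
\[
J=\sum_j\omega_{0,j}a_j^*a_j,\qquad
H_0=J+\tfrac12\sum_j\omega_{0,j},\qquad
H_\omega=\sum_j\omega_j(a_j^*a_j+\tfrac12).
\]
The polyads are the spaces $\HH_m=\ker(J-m)$. We denote by $\Pi_\ell$ the spectral
projector of $J$ on $(-\infty,\ell]$. If $R_k$ is the Taylor term of degree $k$ of
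$R$, then
\[
\PP:=P/\h=H_\omega+\sum_{s=1}^N\RR_s+Z,\qquad \RR_s=g^sR_{s+2}(y),
\]
where $Z$ is the Taylor remainder.

A \emph{polynomial} is a finite sum $F=\sum F_{\alpha\beta}\,a^{*\alpha}a^\beta$.
For $\mu>0$ we set
\[
\|F\|_\mu=\sum|F_{\alpha\beta}|\,\mu^{(|\alpha|+|\beta|)/2}.
\]
A polynomial of degree at most $s+2$, with $s\ge1$, changes the value of $J$ by at
most $bs$, where $b=3C_0$.

\begin{lemm}\label{l:norm}
Let $F,G$ be polynomials of degrees at most $k,l$.
\begin{enumerate}
\item $\|FG\|_\mu\le e^{kl/\mu}\|F\|_\mu\|G\|_\mu$ and
$\|[F,G]\|_\mu\le\frac{2kl}{\mu}e^{kl/\mu}\|F\|_\mu\|G\|_\mu$.
\item $\|F\Pi_L\|\le\|F\|_\mu$ if $\mu\ge C_0L+k$.
\item Assume {\rm(R$_\nu$)}, $N\le L\le1/\h$ and $\mu=(C_0+6)L$. Then, for
$s\le N$,
\[
\|\RR_s\|_\mu\le LN^{(\nu-1)(s-1)}(C\sqrt{\h L})^s,\qquad
\|Z\Pi_L\|\le LN^{(\nu-1)N}(C\sqrt{\h L})^{N+1}.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
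We have
$a^\beta a^{*\alpha}=\sum_\kappa\binom\beta\kappa\binom\alpha\kappa\kappa!\,
a^{*(\alpha-\kappa)}a^{\beta-\kappa}$, and
$\sum_\kappa\binom\beta\kappa\binom\alpha\kappa\kappa!\,\mu^{-|\kappa|}
\le e^{\alpha\cdot\beta/\mu}$. The terms with $\kappa=0$ cancel in a commutator.
This gives 1. In 2, each factor $a_j$ or $a_j^*$ contributes at most
$\sqrt{C_0L+k}$.

For 3, note that $k!\le6(4N)^{k-3}$ when $3\le k\le N+3$. So the absolute values
of the coefficients of $R_k$ sum to at most $C^kN^{(\nu-1)(k-3)}$. By 1,
$\|y^\alpha\|_\mu\le(C\mu)^{|\alpha|/2}$ for $|\alpha|\le\mu$, whence the first
bound. Taylor's formula near $0$, and the growth condition elsewhere, give
\[
|Z|\le\h^{-1}C^NN^{(\nu-1)N}|x|^{N+3}(1+|x|)^{C_0}.
\]
Finally $\||x|^k\Pi_L\|\le(C\h(L+k))^{k/2}$, by 1 and 2 applied to $|y|^{2k}$.
\end{proof}

\begin{prop}\label{p:cut}
There is a constant $C_1\ge12b$ with the following properties. Let
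$\Lambda\ge N$, $L=C_1\Lambda\le1/\h$ and $0<\theta\le c$.
\begin{enumerate}
\item Let $Q=H+\sum_{s=1}^NQ_s$, where $H$ is $H_0$ or $H_\omega$, and $Q_s$ is a
symmetric polynomial of degree at most $s+2$ with $\|Q_s\Pi_L\|\le L\theta^s$.
Every unit eigenvector $\psi\in\operatorname{ran}\Pi_L$ of $\Pi_LQ\Pi_L$ with
eigenvalue at most $2\Lambda$ satisfies
$\|(1-\Pi_{L/2})\psi\|\le(C\theta)^{2\Lambda}$.
\item Assume $\|\RR_s\Pi_L\|\le L\theta^s$ and $\|Z\Pi_L\|\le L\theta^{N+1}$. Let
$X=\Pi_L(\PP-Z)\Pi_L$, acting on $\operatorname{ran}\Pi_L$. Then
\[
\|(1-\Pi_L)\mathbf 1_{\PP\le2\Lambda}\|\le(C\theta)^{N+1},\qquad
|\lambda_j(\PP)-\lambda_j(X)|\le L(C\theta)^{N+1},
\]
the latter whenever one of the two eigenvalues is at most $\frac32\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $T$ be $\Pi_LQ\Pi_L$ in case 1, and $\PP$ in case 2. We claim that, for some
$c_0=c_0(n,C_0)>0$ and all $\ell\in[L/4,L]$,
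\begin{equation}\label{coer}
\langle Tu,u\rangle\ge c_0L\|u\|^2\qquad\text{if }\Pi_\ell u=0 .
\end{equation}
In case 1 this follows from $H\ge J/C_0^2$. In case 2, take a cutoff $\chi(x)$
equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. The lower bound on $V$ gives
\[
\|(1-\chi)u\|^2+\h\langle J\chi u,\chi u\rangle\le C\langle Pu,u\rangle .
\]
Hence
$\|u\|\le\|(1-\Pi_\ell)\chi u\|+\|(1-\chi)u\|
\le C(\h\ell)^{-1/2}\langle Pu,u\rangle^{1/2}$, which is \eqref{coer}. We take
$C_1=\max(4/c_0,12b)$. By the min-max principle,
$\Gamma=\mathbf 1_{T\le2\Lambda}$ has finite rank.

Put $t(\ell)=\|(1-\Pi_\ell)\Gamma\|\le1$. Choose a unit vector
$\psi\in\operatorname{ran}\Gamma$ with $\Gamma(1-\Pi_\ell)\psi=t(\ell)^2\psi$.
Then $\langle T\psi,(1-\Pi_\ell)\psi\rangle\le2\Lambda t(\ell)^2$. Together with
\eqref{coer}, this gives
$\frac12c_0L\,t(\ell)\le\|(1-\Pi_\ell)T\Pi_\ell\psi\|$. The term of index $s$
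changes $J$ by at most $bs$, so
\[
t(\ell)\le C\sum_{s=1}^N\theta^s\,t(\ell-bs)+C\theta^{N+1},
\qquad L/4\le\ell\le L,
\]
and the last term is absent in case 1. By induction on the integer $k$,
\[
t(L/4+bk)\le((C+1)\theta)^k
\]
for $k\le3\Lambda$ in case 1, and for $k\le N+1$ in case 2. (The inequality is
trivial for $k\le0$.) This proves the two localization estimates.

The min-max principle gives $\lambda_j(\PP)\le\lambda_j(X)+L\theta^{N+1}$.
Conversely, let $\lambda=\lambda_j(\PP)\le2\Lambda$, and let $\psi$ be a unit
vector in the span of the first $j$ eigenfunctions. Write $u=\Pi_L\psi$ and
$v=\psi-u$. The form of $\PP-\lambda$ is non-positive at $\psi$ and non-negative
at $v$. Therefore
\[
\langle(\PP-\lambda)u,u\rangle\le2|\langle\PP u,v\rangle|\le CL\,t(L).
\]
Since $\|u\|\ge\frac12$, the min-max principle gives the opposite inequality.
\end{proof}

\section{Birkhoff-Gustavson normal form with estimates}\label{s:nf}

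A monomial $a^{*\alpha}a^\beta$ is \emph{resonant} if
$\langle\omega_0,\alpha-\beta\rangle=0$. Let $\gamma=\gamma_N$ be the minimum of
$1$ and of the non-zero numbers $|\langle\omega_0,k\rangle|$, where $k\in\ZM^n$
and $\sum|k_j|\le N+2$. Thus $\gamma=1$ if $\omega_0\in\NM^n$. As in \cite{BGV},
the detuning is grouped with the cubic term:
\[
\WW_1=H_\omega-H_0+\RR_1,\qquad \WW_s=\RR_s\quad(s\ge2).
\]
Our order $s$ is the degree $s+2$ of \cite{BGV}.

A resonant normal form can always be conjugated by further resonant terms, so a
normalization has to be chosen. We use Deprit's Lie transform \cite{De} with a
generator that has no resonant part. Its relation with Kato's perturbation theory,
which we need for Theorem~\ref{t:B}, is discussed by Nikolaev \cite{Ni}.

\begin{theo}\label{t:nf}
There are unique skew-symmetric polynomials $A_s$, of degree at most $s+2$ and
without resonant monomials, such that the formal series $U(\tau)$ defined by
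$U(0)=1$ and $U'=U\sum s\tau^{s-1}A_s$ satisfies, modulo $\tau^{N+1}$,
\[
U(t\tau)^{-1}\Bigl(H_0+\sum\tau^s\WW_s\Bigr)U(t\tau)=H_0+\sum\tau^sQ_s(t),
\]
where $K_s:=Q_s(1)$ commutes with $J$. Each $Q_s(t)$ is a symmetric polynomial of
degree at most $s+2$, and does not depend on $N$.

Assume {\rm(R$_2$)} and $E\ge N\h$. Put $L=C_1E/\h$, $\mu=(C_0+6)L$, and suppose
$\h L\le1$. Then, for $s\le N$ and $t\in[0,1]$,
\begin{equation}\label{nfbound}
\|Q_s(t)\|_\mu+\gamma\|A_s\|_\mu\le\frac{\gamma L}{N}
\Bigl(\frac{CN\delta}{\gamma}\Bigr)^s .
\end{equation}
\end{theo}

\begin{proof}
Differentiating in $t$ and integrating back, we find
\[
Q_s(t)=F_s(t)+t^s[H_0,A_s],\qquad
F_s(t)=\WW_s+\sum_{r=1}^{s-1}\int_0^t ru^{r-1}[Q_{s-r}(u),A_r]\,du .
\]
Now $[H_0,a^{*\alpha}a^\beta]=\langle\omega_0,\alpha-\beta\rangle
a^{*\alpha}a^\beta$. So $K_s$ must be the resonant part of $F_s(1)$, and $A_s$ is
determined by $[H_0,A_s]=K_s-F_s(1)$. The degrees and symmetries follow by
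induction.

Let $f_s=\mu^{-1}\max_t\|F_s(t)\|_\mu$. Then $\|A_s\|_\mu\le\mu f_s/\gamma$ and
$\|Q_s(t)\|_\mu\le2\mu f_s$. For $r,r'\le N$ we have
$(r+2)(r'+2)\le\min(9rr',\,rr'+8N)$. Hence Lemma~\ref{l:norm} gives
\[
f_s\le C^sN^{s-1}\delta^s+\frac C\gamma\sum_{r+r'=s}rr'e^{rr'/\mu}f_rf_{r'} .
\]
The factor $e^{rr'/\mu}$, which comes from the quantum corrections, is absorbed by
a Gaussian weight. Indeed, the numbers
$\varphi_s=\frac{CN}{\gamma}\,s\,e^{-s^2/2\mu}f_s$ satisfy
\[
\varphi_s\le\vartheta^s+\sum_{r+r'=s}\varphi_r\varphi_{r'},\qquad
\vartheta=C'N\delta/\gamma .
\]
The power series $y(z)$ with $y(0)=0$ and $y=z/(1-z)+y^2$ has non-negative
coefficients, and $y(1/5)=1/2$. Thus $\varphi_s\le(5\vartheta)^s$. Since
$e^{s^2/2\mu}\le e^s$, this proves \eqref{nfbound}.
\end{proof}

\section{Spectral analysis in near resonance}\label{s:spec}

Let $K^{(N)}=H_0+K_1+\dots+K_N$. Given $E$, we denote by
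$\lambda_1^{(N)}\le\lambda_2^{(N)}\le\cdots$ the eigenvalues of $\h K^{(N)}$ on
$\bigoplus_{m\le C_1E/\h}\HH_m$. They are computed one polyad at a time.

\subsection{The general estimate}

\begin{theo}\label{t:A}
Assume {\rm(R$_2$)}, $E\ge N\h$ and $N\delta/\gamma\le c$. If $\lambda_j\le E$ or
$\lambda_j^{(N)}\le E$, then
\[
|\lambda_j-\lambda_j^{(N)}|\le E\Bigl(\frac{CN\delta}{\gamma}\Bigr)^{N+1}.
\]
\end{theo}

\begin{proof}
Put $\Lambda=E/\h$, $L=C_1\Lambda$ and $\theta=CN\delta/\gamma$. Consider
\[
Q(t)=H_0+\sum_{s\le N}Q_s(t),\qquad B(t)=\sum_{s\le N}st^{s-1}A_s,\qquad
T(t)=\Pi_LQ(t)\Pi_L .
\]
By Lemma~\ref{l:norm} and \eqref{nfbound}, both parts of Proposition~\ref{p:cut}
apply. We have $T(0)=X$, and $T(1)$ is the restriction of $K^{(N)}$. Also
$\|T(t)-T(t')\|\le CL\theta\le\Lambda/4$, so $\lambda_j(T(t))\le\frac32\Lambda$
for all $t$. It remains to bound the variation of this eigenvalue.

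By construction $\dot Q=[Q,B]+\mathcal E$, where
\[
\mathcal E(t)=-\sum_{r,s\le N<r+s}rt^{r-1}[Q_s(t),A_r].
\]
Lemma~\ref{l:norm} and \eqref{nfbound} give
\[
\int_0^1\|\mathcal E(t)\Pi_L\|\,dt\le CL\sum_{r,s\le N<r+s}e^r\theta^{r+s}
\le L(C\theta)^{N+1}.
\]
The function $t\mapsto\lambda_j(T(t))$ is continuous and piecewise analytic. Its
derivative is $\langle\dot Q\psi,\psi\rangle$, for some unit eigenvector $\psi$
associated with this eigenvalue. Since $\Pi_LQ\psi$ is a real multiple of $\psi$
and $B$ is skew-symmetric,
\[
\langle[Q,B]\psi,\psi\rangle
=2\operatorname{Re}\langle(1-\Pi_L)Q\psi,(1-\Pi_L)B\psi\rangle .
\]
Both $Q$ and $B$ change $J$ by at most $bN\le L/2$, so only
$(1-\Pi_{L/2})\psi$ contributes. Their norms on $\operatorname{ran}\Pi_L$ are at
most $CL$. By Proposition~\ref{p:cut}, this term is at most
\[
CL^2(C\theta)^{4\Lambda}\le CL(C\theta)^{N+1},
\]
because $C\theta\le\frac12$, $L2^{-2\Lambda}\le C$ and $2\Lambda\ge N+1$. We
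integrate in $t$, use part 2 of Proposition~\ref{p:cut}, and multiply by $\h$.
\end{proof}

\begin{rema}
For a smooth family of potentials near the Fermi resonance, $\h K_1$ differs from
the operator $\hat K_{3,\varepsilon}$ of \cite{BGV} by
$O(\varepsilon^2E+\varepsilon E^{3/2})$ on these polyads. The case $N=1$ therefore
gives the precision $O(E^2+\varepsilon E^{3/2}+\varepsilon^2E)$ announced there.
\end{rema}

\subsection{Separated polyads}

Theorem~\ref{t:A} requires $N\le E/\h$. When the polyads are separated, the same
series can be used to a much higher order.

\begin{theo}\label{t:B}
Assume $\omega_0\in\NM^n$, {\rm(R$_1$)} and $E\ge\h$. Suppose that
\[
\rho:=\frac{E\delta}{\h}+\sqrt{N\h}\le c .
\]
If $\lambda_j\le E$ or $\lambda_j^{(N)}\le E$, then
$|\lambda_j-\lambda_j^{(N)}|\le\h\,(C\rho)^{N+1}$.
\end{theo}

\begin{proof}
Let $m\le C_1E/\h$ be a non-negative integer and
$z_m=m+\frac12\sum_j\omega_{0,j}$. Take $\Lambda=\max_mz_m+1+N$ and
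$L=C_1\Lambda$. Then $\h L\le C\rho^2$ and $\h L^2\le CN\rho^2$. Put
\[
X(\tau)=\Pi_L\Bigl(H_0+\sum_{s\le N}\tau^s\WW_s\Bigr)\Pi_L .
\]
By Proposition~\ref{p:cut} with $\theta=C\sqrt{\h L}$, the relevant eigenvalues of
$\PP$ and $X(1)$ differ by at most $L(C\sqrt{\h L})^{N+1}\le(C\rho)^{N+1}$.

Let $G=1+|J-m|$. We claim that
\begin{equation}\label{rel}
\|G^{-1/2}\Pi_L\WW_s\Pi_LG^{-1/2}\|\le(C\rho)^s .
\end{equation}
For the detuning, $|H_\omega-H_0|\le C\varepsilon(m+1)G\le C\rho G$. A word of
length $s+2$ in the $a_j,a_j^*$ is a weighted shift of the Hermite basis. Its
weight is at most $(\ell+s+2)^{(s+2)/2}$, where $\ell$ is the smaller of the
initial and final values of $J$. Therefore
\[
|\langle\RR_su,v\rangle|\le(Cg)^s\,\|(J+s)^{(s+2)/4}u\|\,\|(J+s)^{(s+2)/4}v\| .
\]
On $\operatorname{ran}\Pi_L$ we have
$g^s(J+s)^{1+s/2}\le s^{3/2}(C\rho)^{s-1}g(J+1)^{3/2}$. Distinguishing $J\le2m$
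from $J>2m$, we also have
\[
g(J+1)^{3/2}\le Cg\bigl((m+1)^{3/2}+\sqrt L\bigr)G\le C\rho G .
\]
This proves \eqref{rel}.

On the circle $|z-z_m|=\frac12$ one has $|H_0-z|\ge G/4$. By \eqref{rel} and a
Neumann series, $\|(X(\tau)-z)^{-1}\|\le8$ on this circle for all complex
$|\tau|\le r:=c'/\rho$. We may assume $r\ge4$. The Riesz projector $\Gamma(\tau)$
and the operator $(X(\tau)-z_m)\Gamma(\tau)$ are thus holomorphic and bounded by a
constant on this disc.

Let $\iota$ be the inclusion of $\HH_m$. Following Kato
\cite[Section II.4.2]{Ka}, solve $S'=[\Gamma',\Gamma]S$ with $S(0)=\iota$. For
$|\tau|\le r/2$ we have $\|\Gamma'\|\le C/r$, so $S$ is bounded. For real $\tau$,
it is an isometry onto $\operatorname{ran}\Gamma(\tau)$. Write $S^*$ for
$S(\bar\tau)^*$ and put $k(\tau)=S^*(X(\tau)-z_m)S$. Then $k$ is holomorphic and
bounded for $|\tau|\le r/2$, and
\begin{equation}\label{sys}
XS=S(z_m+k),\qquad S^*S'=0,\qquad S(0)=\iota .
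\end{equation}

These equations determine the Taylor coefficients $S_s,k_s$ recursively. Indeed,
at order $s$ the first one gives $(H_0-z_m)S_s-\iota k_s$, and the second gives
$\iota^*S_s$, in terms of lower coefficients. Up to order $N$, they are also
satisfied by $U(\tau)\iota$ and $\sum\tau^sK_s|_{\HH_m}$. For the second equation,
this is because $\iota^*A_s\iota=0$. For the first, it is Theorem~\ref{t:nf},
since the coefficients involved take their values in
$\operatorname{ran}\Pi_{m+bN}\subset\operatorname{ran}\Pi_L$.

Hence $k_s=K_s|_{\HH_m}$ for $1\le s\le N$, and Cauchy's inequalities give
\[
\|k(1)\|\le C\rho,\qquad
\bigl\|z_m+k(1)-K^{(N)}|_{\HH_m}\bigr\|\le(C\rho)^{N+1}.
\]
As $\tau$ goes from $0$ to $1$, no eigenvalue of $X(\tau)$ crosses
$z_m\pm\frac12$. So the eigenvalues of $z_m+k(1)$ occupy in the spectrum of $X(1)$
the same positions as those of the block $\HH_m$ in the spectrum of $K^{(N)}$.
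\end{proof}

\begin{coro}
Let $\omega_0\in\NM^n$ and let {\rm(R$_1$)} hold for all $N$. Then \eqref{main}
holds for $E\ge\h$ and $\delta\le c$. Its second line only requires {\rm(R$_2$)}.
\end{coro}

\begin{proof}
If $E\delta\le c_1\h$ with $c_1$ small, use Theorem~\ref{t:B} with
$N=\lfloor c_1^2/\h\rfloor$. Otherwise use Theorem~\ref{t:A} with
$N=\lfloor c_1/\delta\rfloor$, which is at most $E/\h$.
\end{proof}

\begin{rema}
The rate $e^{-c/\h}$ cannot be improved. Take $\omega=\omega_0$ and $R=-\chi$,
where $\chi\ge0$ is a small bump function supported away from $0$. All the $K_s$
vanish. Testing on the Gaussian shows that the lowest eigenvalue is lowered by at
least $e^{-C/\h}$.
\end{rema}

\begin{rema}\label{r:other}
Here are two further consequences.

(a) Let $\omega_0\in\NM^n$. One may keep the detuning in the unperturbed operator,
using $H_\omega$ instead of $H_0$ with the same resonant monomials. The divisors
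are at least $\frac12$ for $N\le c/\varepsilon$. The same proofs then give
Theorem~\ref{t:A} with $\sqrt E$ in place of $\delta$, which is better when
$\sqrt E\ll\varepsilon$.

(b) Every $\omega$ is nearly resonant, as Lochak exploited in classical mechanics
\cite{Lo}. Let $n\ge2$ and $q_0=E^{-(n-1)/2n}$. Dirichlet's theorem gives
$q\le q_0$ and $\omega_0\in(\omega_1/q)\ZM^n$ with
$\varepsilon\le Cq^{-1}q_0^{-1/(n-1)}$. Then $\delta/\gamma\le CE^{1/2n}$. For
$E$ small and $\h\le E^{1+1/2n}$, Theorem~\ref{t:A} gives the error
$\exp(-cE^{-1/2n})$, with no arithmetic condition on $\omega$.
\end{rema}

\section{Optimality for the Fermi resonance}\label{s:fermi}

Let $n=2$ and
\[
V_0=\tfrac12x_1^2+2x_2^2+4x_1^2x_2+8x_2^3+x_1^4+12x_1^2x_2^2+16x_2^4 .
\]
This potential belongs to a known family that separates in parabolic coordinates
\cite{RDG}. With $\zeta=x_2+|x|$ and $\tilde\zeta=x_2-|x|$,
\[
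V_0=\frac{f(\zeta)-f(\tilde\zeta)}{\zeta-\tilde\zeta},\qquad
f(\zeta)=\zeta^3\bigl(\tfrac12+\zeta+\zeta^2\bigr).
\]
Since $\frac12+\zeta+\zeta^2\ge\frac14$, we have $V_0\ge|x|^2/4$. Rescaling $x_2$
by $\sqrt2$ gives the form \eqref{P} with $\omega=\omega_0=(1,2)$.

Let $\Phi$ be a homogeneous polynomial of degree $d\ge5$ with $|\Phi|\le|x|^d$.
We consider
\[
P_t=-\tfrac{\h^2}2\Delta+V_t,\qquad V_t=V_0+t\Phi+2t^2|x|^{2d-2}\ge|x|^2/8 .
\]
The operator $K^{(2)}$ does not depend on $t$. Throughout this section $M$ is a
large integer, $n_M=\sum_{m\le M}\dim\HH_m$, and
\[
\h\asymp M^{-3},\qquad E=2\h M,\qquad \delta\asymp1/M,\qquad E\delta\asymp\h .
\]
Constants are independent of $M$. We write $\epsilon_M$ for any quantity of the
form $(C/M)^M$.

\begin{theo}\label{t:C}
There exist such a polynomial $\Phi$ and numbers
$\h_M\sim\frac{27}{32}M^{-3}$ with the following properties. Put
$I_M=\{\h_M(1+\sigma)^2:|\sigma|\le M^{-3/2}\}$. For almost every $t\in[-1,1]$
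there are a constant $C_t$ and infinitely many $M$ such that:
\begin{enumerate}
\item For all $\h\in I_M$,
$\ \lambda_{n_M+1}(P_t)-\lambda_{n_M}(P_t)\ge e^{-C_tM}$.
\item Let $\mathcal K(\h)$, $\h\in I_M$, be any continuous family of symmetric
operators on $\bigoplus_{m\le C_1E/\h}\HH_m$ commuting with $J$. Assume that its
eigenvalues on each $\HH_m$ are within $\frac14M^{-3/2}$ of those of $K^{(2)}$.
Then, for some $\h\in I_M$ and some $j\in\{n_M,n_M+1\}$,
\[
|\lambda_j(P_t)-\h\lambda_j(\mathcal K(\h))|\ge\tfrac12e^{-C_tM}.
\]
\end{enumerate}
\end{theo}

Part 2 applies to $K^{(N)}$ for $2\le N\le cM$. Indeed, \eqref{nfbound} used with
$N=s$ bounds $K_s$ on these polyads by $CM(Cs/M)^s$, so
$K^{(N)}-K^{(2)}=O(M^{-2})$. It applies equally to any other normalization or
resummation that stays this close to $K^{(2)}$. For such approximations, the bound
$e^{-c/\delta}$ cannot be improved, and the bound $e^{-c/\h}$ fails when
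$E\delta/\h$ is a large enough constant.

\subsection{The first crossing of two polyads}

Let $\mu_+$ be the largest eigenvalue of $K^{(2)}$ on $\HH_M$, and $\mu_-$ the
smallest one on $\HH_{M+1}$.

\begin{lemm}\label{l:cross}
There are $\h_M\sim\frac{27}{32}M^{-3}$ such that the following holds.
\begin{enumerate}
\item At $\h=\h_M$, $\lambda:=\lambda_{n_M}(P_0)=\lambda_{n_M+1}(P_0)$. The
eigenspace is spanned by real unit vectors $\psi_\pm$, of parities $\pm(-1)^M$ in
$x_1$. The rest of the spectrum is at distance at least $c\h/M$.
\item On $I_M$, $\mu_+-\mu_-=\sigma+O(M^{-2})$. These two numbers are the
eigenvalues of ranks $n_M$ and $n_M+1$ of $K^{(2)}$, in some order, and the others
are at distance at least $c/M$.
\end{enumerate}
\end{lemm}

\begin{proof}
By Theorem~\ref{t:A}, the eigenvalues of $P_0/\h$ below $2M$ are those of
$K^{(2)}$ up to $O(M^{-2})$. All the operators in its proof commute with
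$x_1\mapsto-x_1$, which acts on $\HH_m$ by $(-1)^m$. So the theorem, like
Proposition~\ref{p:cut}, holds in each parity class separately.

Here $K_1=g(a_1^{*2}a_2+a_1^2a_2^*)$. The term $K_2$ is even, resonant and of
degree at most $4$. It is therefore $g^2$ times a fixed quadratic polynomial in
$a_1^*a_1$ and $a_2^*a_2$. In the Hermite basis of $\HH_m$, indexed by
$(m-2\ell,\ell)$, the matrix $K^{(2)}-z_m$ is thus tridiagonal (compare
\cite[Section 4]{BGV}). Its entries are $g^2D_\ell$ on the diagonal and
$g\beta_\ell$ next to it, where
\[
\beta_\ell=\sqrt{(\ell+1)(m-2\ell)(m-2\ell-1)},\qquad
D_\ell=O(M^2),\qquad D_{\ell+1}-D_\ell=O(M).
\]

Let $m\in\{M,M+1\}$. The function $\phi(x)=\sqrt x\,(1-2x)$ on $[0,\frac12]$ has a
unique, non-degenerate maximum $\phi(\frac16)=\frac2{3\sqrt6}$. Put
$\ell_0=\lfloor M/6\rfloor$. The quadratic form of
$(g\sqrt M)^{-1}(z_m+2g\beta_{\ell_0}+g^2D_{\ell_0}-K^{(2)})$ is
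\[
\sum M^{-1/2}\beta_\ell|u_{\ell+1}-u_\ell|^2+\sum U_\ell|u_\ell|^2,
\]
where
$U_\ell=M^{-1/2}\bigl(2\beta_{\ell_0}-\beta_\ell-\beta_{\ell-1}
+g(D_{\ell_0}-D_\ell)\bigr)$.
In the variable $w=(\ell-\ell_0)/\sqrt M$ we have $U_\ell\ge cw^2-C$. Moreover
$U_\ell\to|\phi''(\frac16)|w^2$ and $M^{-3/2}\beta_\ell\to\phi(\frac16)$, locally
uniformly in $w$.

It follows that the two lowest eigenvalues of this form converge to those of
$-\phi(\frac16)\partial_w^2+|\phi''(\frac16)|w^2$. The upper bounds come from
sampling smooth test functions. For the lower bounds, the normalized piecewise
linear interpolants of vectors of bounded energy are bounded in
$H^1_{\rm loc}$ and tight, hence relatively compact in $L^2$.

So the top eigenvalue of the block is separated from the next by at least
$cg\sqrt M\asymp1/M$. Conjugation by $(-1)^\ell$ gives the same result at the
bottom. With $\xi=2\phi(\frac16)gM^{3/2}$ we also obtain
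\[
\mu_+=z_M+\xi+O(1/M),\qquad \mu_-=z_M+1-\xi+O(1/M).
\]
On any polyad under consideration,
$\|K^{(2)}-z_m\|\le\xi(m/M)^{3/2}+o(1)$. For $\xi$ near $\frac12$, the other
polyads therefore stay away from $z_M+\frac12$.

The two eigenvalues of $P_0/\h$ that correspond to $\mu_\pm$ lie in different
parity classes. By the intermediate value theorem they coincide at some $\h_M$,
with $\xi\to\frac12$. This proves 1, and gives $\mu_+-\mu_-=O(M^{-2})$ at $\h_M$.
Finally, the Hellmann-Feynman formula and $K_2=O(1/M)$ give
\[
g\,\partial_g(\mu_+-\mu_-)=\mu_+-\mu_-+1+O(1/M),
\]
which proves 2.
\end{proof}

\subsection{A lower bound for the coupling}

The following functions are homogeneous polynomials in $x$ of degree $j+k$:
\[
\Phi_{jk}=x_1\,\frac{\zeta^j\tilde\zeta^k-\zeta^k\tilde\zeta^j}
{\zeta-\tilde\zeta},\qquad |\Phi_{jk}|\le(2|x|)^{j+k}.
\]
At $\h=\h_M$, put $m_{jk}=\int\Phi_{jk}\psi_+\psi_-\,dx$.

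\begin{lemm}\label{l:coup}
There are $j_0\ge7$ and $C$ such that, for all large $M$,
\[
\max_{j_0-4\le j,k<j_0}|m_{jk}|\ge e^{-CM}.
\]
\end{lemm}

\begin{proof}
We first find a large moment of degree $O(M)$. We then pass to bounded degree by a
maximum principle.

\emph{Step 1: upper bounds.} For $\psi=\psi_\pm$ and $\chi=|x|^k$ one has
$\int(V_0-\lambda)\chi^2\psi^2\le\frac{\h^2}2\int|\nabla\chi|^2\psi^2$. Since
$V_0\ge|x|^2/4$ and $\lambda\le CM^{-2}$, induction gives
\begin{equation}\label{mom}
\int|x|^{2k}\psi_\pm^2\,dx\le\bigl(C(M^{-2}+k\h)\bigr)^k .
\end{equation}
So, for any fixed $K$, $|m_{jk}|\le(C_K/M)^{j+k}$ when $j,k\le KM+2$.

\emph{Step 2: a large moment.} Apply Proposition~\ref{p:cut} with $N=M$,
$\Lambda=2M$ and $\theta=C/M$. It gives
$\|\psi_\pm-p_\pm\Omega\|\le\epsilon_M$, where $\Omega$ is the normalized harmonic
ground state. The $p_\pm$ are real polynomials of degree at most $CM$, of opposite
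parities in $x_1$.

For $p=\sum p_\alpha x^\alpha$ put $|p|=\sum|p_\alpha|M^{-|\alpha|}$. In degree
$O(M)$, the norms $|p|$ and $\|p\Omega\|$ are equivalent up to a factor $e^{CM}$.
One inequality follows from the Gaussian moments. For the other, use
$\Omega\ge e^{-CM}$ on $[-1/M,1/M]^2$ and expand in Legendre polynomials. We also
use Mahler's inequality \cite{Ma}: $|pq|\ge2^{-4D}|p|\,|q|$ for polynomials in two
variables of degree at most $D$.

Let $j_0\le M$ be arbitrary, and $\Theta=(Mx_1)^{2j_0}p_+p_-$. With constants
independent of $j_0$, we get $|\Theta|\le e^{CM}$ and
\[
\int\Theta\,p_+p_-\Omega^2\,dx=\|(Mx_1)^{j_0}p_+p_-\Omega\|^2\ge e^{-CM}.
\]
By \eqref{mom}, replacing $p_\pm\Omega$ by $\psi_\pm$ in the integral changes it
by at most $e^{CM}\epsilon_M$. Hence $\int\Theta\psi_+\psi_-\ge e^{-CM}$.

Now $\Theta$ is odd in $x_1$, while $x_1^2=-\zeta\tilde\zeta$ and
$2x_2=\zeta+\tilde\zeta$. So $(\zeta-\tilde\zeta)\Theta/x_1$ is an antisymmetric
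polynomial in $(\zeta,\tilde\zeta)$, divisible by $(\zeta\tilde\zeta)^{j_0}$.
This gives $\Theta=\sum c_{jk}M^{j+k}\Phi_{jk}$, with $\sum|c_{jk}|\le2|\Theta|$,
the sum being over
\begin{equation}\label{range}
j,k\ge j_0,\qquad j+k\le C_2M .
\end{equation}
For one such pair, $M^{j+k}|m_{jk}|\ge e^{-CM}$. For $0<\eta\le1$ put
$Y_{jk}=\eta^{j+k}j!\,k!\,|m_{jk}|$. Since $j!\ge M^je^{-M}$, that pair satisfies
\begin{equation}\label{big}
Y_{jk}\ge\eta^{C_2M}e^{-C_3M}.
\end{equation}
The integer $C_2$ and the constant $C_3$ do not depend on $j_0$ or $\eta$.

\emph{Step 3: a recurrence.} Put $x_1=uv$ and $x_2=(u^2-v^2)/2$, so that
$\zeta=u^2$ and $\tilde\zeta=-v^2$. The equation $P_0\psi=\lambda\psi$ becomes
$(\mathcal L_u+\tilde{\mathcal L}_v)\psi=0$, where
\[
\mathcal L_u=-\tfrac{\h^2}2\partial_u^2+f(u^2)-\lambda u^2,\qquad
\tilde{\mathcal L}_v=-\tfrac{\h^2}2\partial_v^2-f(-v^2)-\lambda v^2 .
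\]
Both operators have compact resolvent, and are bounded below by
$-C\lambda^{3/2}\ge-C\h$. So $\psi_\pm$ is a finite sum of products of their
eigenfunctions, with opposite eigenvalues. Each product has the symmetries of
$\psi_\pm$. It thus defines an $H^1$ function of $x$ that solves the equation away
from the origin, hence everywhere, a point having zero capacity. Since $\lambda$
is simple in each parity class, there is only one product:
\[
\psi_\pm=\phi_\pm(u)\chi_\pm(v),\qquad
\mathcal L\phi_\pm=\kappa_\pm\phi_\pm,\qquad
\tilde{\mathcal L}\chi_\pm=-\kappa_\pm\chi_\pm,\qquad |\kappa_\pm|\le C\h .
\]
The change of variables is two-to-one, with Jacobian $\zeta-\tilde\zeta$. Hence
$m_{jk}=\frac12(I_j\tilde I_k-I_k\tilde I_j)$, where
\[
I_j=\int\phi_+\phi_-u^{2j+1}du,\qquad
\tilde I_j=(-1)^j\int\chi_+\chi_-v^{2j+1}dv .
\]

If $\phi_\pm''=(q-k_\pm)\phi_\pm$, direct differentiation shows that
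$y=\phi_+\phi_-$ satisfies
\[
y''''=\bigl((4q-2k_+-2k_-)y'+2q'y\bigr)'-(k_+-k_-)^2y .
\]
Here $\h^2q=u^6+2u^8+2u^{10}-2\lambda u^2$ and $\h^2k_\pm=2\kappa_\pm$. We
integrate against $u^r$, with $r=2j+1$. This shows that $X_j=I_j$ satisfies
\begin{align*}
4r(r+2)X_{j+2}={}&\Bigl(\frac{4(\kappa_+-\kappa_-)^2}{\h^2}+8\lambda r^2\Bigr)X_j
+4(\kappa_++\kappa_-)r(r-1)X_{j-1}\\
&+\h^2r(r-1)(r-2)(r-3)X_{j-2}\\
&-8r(r+3)X_{j+3}-8r(r+4)X_{j+4}.
\end{align*}
The same computation in $v$ changes the signs of the coefficients of $X_{j-1}$ and
$X_{j+3}$. So $\tilde I_j$ satisfies the same recurrence as $I_j$. Consequently
$m_{jk}$ satisfies it in each index.

\emph{Step 4: the maximum principle.} Fix $K=2C_2$. For $5\le i\le KM$, any
solution of the recurrence obeys
\[
|X_i|\le C_K\Bigl(\frac{|X_{i-2}|}{i^2}+\frac{|X_{i-3}|}{i^3}
+\frac{|X_{i-4}|}{i^4}\Bigr)+C\bigl(|X_{i+1}|+|X_{i+2}|\bigr).
\]
If also $\eta i\ge1$, the numbers $Y_i=\eta^ii!\,|X_i|$ therefore satisfy
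\[
Y_i\le\Bigl(C_K\eta^2+\frac C{\eta i}\Bigr)\max_{i-4\le i'\le i+2}Y_{i'} .
\]
We choose $\eta$ small, and then $j_0$ large, so that the factor is at most
$\frac12$ for $i\ge j_0$. On $[j_0,KM]$, $Y_i$ is then bounded by its maximum on
\[
\partial=\{j_0-4,\dots,j_0-1\}\cup\{KM+1,KM+2\}.
\]
Applying this in each index, the quantity \eqref{big} is at most
$\max_{\partial\times\partial}Y_{jk}$.

If $(j,k)\in\partial\times\partial$ has an index larger than $KM$, Step 1 gives
$Y_{jk}\le(C_K\eta)^{2C_2M}$. This is smaller than $\eta^{C_2M}e^{-C_3M}$ if
$\eta$ was chosen small enough. The maximum is therefore reached at a pair with
$j,k<j_0$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:C}}

Choose a pair $(j,k)$ that realizes the bound of Lemma~\ref{l:coup} for infinitely
many $M$, and consider only these $M$. Put $d=j+k$ and $\Phi=2^{-d}\Phi_{jk}$.

Let $X(\sigma,t)$ be the matrix of Proposition~\ref{p:cut} for $P_t$, with
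$g=\sqrt{\h_M}\,(1+\sigma)$, $N=M$ and $\Lambda=2M$. For real parameters, it gives
the eigenvalues of $P_t/\h$ below $2M$ up to $\epsilon_M$. In the Hermite basis it
is a real symmetric matrix, polynomial in $(\sigma,t)$. A Taylor term of degree
$k$ contributes $O(M^{3-k})$. So, for complex $|\sigma|\le2M^{-3/2}$ and
$|t|\le2$,
\[
X(\sigma,t)=X(0,0)+\sigma X_1+O(M^{-2}),\qquad \|X_1\|\le C .
\]

By Lemma~\ref{l:cross}, $X(0,0)$ has two eigenvalues within $\epsilon_M$ of
$\lambda/\h_M$, at distance at least $c/M$ from the others. Their real unit
eigenvectors $e_\pm$ have opposite parities. By Proposition~\ref{p:cut},
$\Pi_L\psi_\pm$ is a quasimode of $X(0,0)$ with error $\epsilon_M$. We may thus
choose signs so that $\|e_\pm-\psi_\pm\|\le\epsilon_M$.

Let $\iota$ be the matrix with columns $e_+,e_-$, and $\Gamma(\sigma,t)$ the Riesz
projector of the pair. Put
\[
S=\Gamma\iota\,(\iota^T\Gamma\iota)^{-1/2}=\iota+O(M^{-1/2}),\qquad Y=S^TXS .
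\]
The $2\times2$ matrix $Y$ is holomorphic and symmetric, it is real for real
parameters, and $XS=SY$. Multiplying
$(X-\lambda/\h_M)S=S(Y-\lambda/\h_M)$ on the left by $\iota^T$, we get
\[
Y=\lambda/\h_M+\sigma\,\iota^TX_1\iota+O(M^{-2}).
\]
Put $\alpha=Y_{11}-Y_{22}$ and $\beta=2Y_{12}$. For real parameters, the gap
between the two eigenvalues is $\sqrt{\alpha^2+\beta^2}$.

At $t=0$, parity gives $\beta=0$, and Lemma~\ref{l:cross} gives
$\alpha=\sigma+O(M^{-2})$ for real $|\sigma|\le M^{-3/2}$. It follows that
$\alpha=\sigma+O(M^{-2})$ and $\beta=O(M^{-3/2})$ on the whole polydisc. By
Cauchy's inequalities, $\partial_\sigma\alpha=1+o(1)$ and
$\partial_\sigma\beta=O(1)$ for $|\sigma|\le M^{-3/2}$. By Rouch\'e's theorem,
$\alpha(\cdot,t)$ has a unique zero $\sigma(t)=O(M^{-2})$, which is holomorphic in
$t$. Put $F_M(t)=\beta(\sigma(t),t)$. For real $t$ and real
$|\sigma|\le M^{-3/2}$,
\begin{equation}\label{gap}
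|F_M(t)|\le|\beta(\sigma,t)|+C|\sigma-\sigma(t)|\le C\sqrt{\alpha^2+\beta^2}.
\end{equation}
We have $F_M(0)=0$ and $|\sigma(0)|\le\epsilon_M$. At the origin
$\partial_tY=\iota^T(\partial_tX)\iota$, so
\[
F_M'(0)=\partial_t\beta(\sigma(0),0)
=2\h_M^{-1}\int\Phi\psi_+\psi_-\,dx+O(\epsilon_M).
\]
Lemma~\ref{l:coup} now gives $|F_M'(0)|\ge e^{-CM}$.

We pass from $t=0$ to almost every $t$ by potential theory, in the spirit of
P\'erez-Marco \cite{PM}. The function $G_M(t)=F_M(t)/t$ is holomorphic and bounded
by $1$ for $|t|<2$. Any such function satisfies
\[
\int_{-1}^1\log\frac1{|G_M(t)|}\,dt\le C\log\frac1{|G_M(0)|}.
\]
To see this, factor out the Blaschke product. Harnack's inequality handles the
zero-free factor and the zeros of modulus greater than $\frac32$. Each remaining
zero contributes at most a constant to the integral, and at least $\log\frac43$ to
$\log(1/|G_M(0)|)$.

By Fatou's lemma, $\liminf_MM^{-1}\log(1/|F_M(t)|)$ is finite for almost every
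$t\in[-1,1]$. Since $\epsilon_M$ is smaller than any exponential, \eqref{gap}
proves part 1.

For part 2, consider the top eigenvalue of $\mathcal K(\h)$ on $\HH_M$ minus its
bottom eigenvalue on $\HH_{M+1}$. By Lemma~\ref{l:cross}, this continuous function
changes sign on $I_M$. Where it vanishes,
$\lambda_{n_M}(\mathcal K)=\lambda_{n_M+1}(\mathcal K)$, and part 1 gives the
result. \qed

\end{document}
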